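# Double covers and Lie graph homology below the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ we show that finite index subgroups of $Aut(F_n)$ and $Out(F_n)$ have arbitrarily large rational cohomology in degree $n-2$. The classes are invisible in $GL_n(\mathbb Z)$. For odd $n$ they already appear on a subgroup of index $2(2^n-1)$, where they span a space at least as large as the space of modular forms of weight $n-1$. They can be viewed as homology classes of Lie graphs carrying a double cover. It follows that $Out(F_n)$, unlike $SL_n(\mathbb Z)$, does not have the higher Kazhdan property $(T_{n-2})$.

## 1. Introduction

Kontsevich [Ko] showed that the graph complex of the Lie operad computes the rational cohomology of $Out(F_n)$; see also [CV1]. Conant [C] found many operations on graph complexes, but they vanish on homology, and so they do not tell us where the homology lies.

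For $Aut(F_n)$ the rational homology vanishes in positive degrees up to about $4n/5$ [HV, Ga]. The classes of Morita and Bartholdi lie near the top degree, which is $2n-3$ for $Out(F_n)$ [CHKV]. With coefficients twisted by the determinant, there is a series of classes in degree $n-1$ for even $n$; see [GVW] and the references there.

The number $n-1$ is the real rank of $SL_n$, and for arithmetic groups it is a true threshold. A group has *property $(T_k)$* if its cohomology vanishes in degrees $1,\dots,k$ with coefficients in every unitary representation without invariant vectors. Bader and Sauer [BS1] proved that $SL_n(\mathbb Z)$ has $(T_{n-2})$, and they ask in [BS2] for higher Kazhdan properties of $Aut(F_n)$. In this paper we show that the arithmetic threshold is crossed by $Aut(F_n)$ and $Out(F_n)$.

**Theorem 1.** *Let $n\ge4$ and let $p$ be an odd prime. There is a finite index subgroup $A(p)\subset Aut(F_n)$, with image $O(p)\subset Out(F_n)$, such that $H^{n-2}(A(p);\mathbb Q)$ and $H^{n-2}(O(p);\mathbb Q)$ both have dimension at least $(p^{n-1}-1)/2$.*

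**Corollary 1.** *For $n\ge4$, neither $Aut(F_n)$ nor $Out(F_n)$ has property $(T_{n-2})$.*

For odd $n$ a single small coefficient system is enough. In Section 2 we define a representation $W_n$ of $Out(F_n)$ of dimension $2^n-1$, with finite image. Let $M_k$ be the space of modular forms of weight $k$ for $SL_2(\mathbb Z)$.

**Theorem 2.** *If $n\ge5$ is odd, then $H^{n-2}(Out(F_n);W_n)$ and $H^{n-2}(Aut(F_n);W_n)$ have dimension at least $\dim M_{n-1}$. In particular the same bound holds, with trivial coefficients, for subgroups of index $2(2^n-1)$.*

The reason for the shift is that the anti-invariant homology of a double cover of a rank $n$ graph has rank $n-1$. This gives a map from a finite index subgroup of $Aut(F_n)$ onto $GL_{n-1}(\mathbb Z)$. We pull back geometric cocycles along this map and evaluate them on explicit subgroups of $Aut(F_n)$.

The ingredients have antecedents. The map is one of the representations of Grunewald and Lubotzky [GL]. The cocycles are generalized modular symbols in the tradition of [MR, AB], and their relation to modular forms is close to the work of Bergeron, Charollois and García [BCG]. The case $n=3$, where one obtains nonzero first Betti numbers, is known [Mc, GL].

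These results fall short of the central problem, the homology of $Out(F_n)$ itself with trivial coefficients. Nor do we prove that $n-2$ is the lowest possible degree. It is the lowest for $n=4$, because $Aut(F_4)$ has property $(T)$ [N].

## 2. Graphs with a double cover

Throughout, $N=n-1\ge3$. Write $F_n=\langle a_1,\dots,a_N,t\rangle$, and define $\chi\colon F_n\to\{\pm1\}$ by $\chi(a_i)=1$ and $\chi(t)=-1$. The group $Aut(F_n)$ acts transitively on the nontrivial characters of order two. So the stabilizer $A$ of $\chi$ has index $2^n-1$. It contains the inner automorphisms, and we let $O\subset Out(F_n)$ be its image.

The kernel $K$ of $\chi$ is free on $a_i$, $ta_it^{-1}$ and $t^2$. The deck involution of $H_1(K;\mathbb Z)$ exchanges $[a_i]$ with $[ta_it^{-1}]$ and fixes $[t^2]$.

**Definition 1.** The *Prym lattice* is the $(-1)$-eigenlattice of the deck involution. It has basis
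$$e_i=[a_i]-[ta_it^{-1}],\qquad 1\le i\le N.$$

Elements of $A$ commute with the deck involution on $H_1(K;\mathbb Z)$. Hence we obtain a homomorphism
$$\rho\colon A\to GL_N(\mathbb Z).$$
We regard $Aut(F_N)$ as the subgroup of $A$ which fixes $t$ and preserves $\langle a_1,\dots,a_N\rangle$.

**Proposition 1.** *The restriction of $\rho$ to $Aut(F_N)$ is the usual action on $H_1(F_N;\mathbb Z)$. Conjugation by $g\in F_n$ acts as the scalar $\chi(g)$.*

*[Proof]*

The map $x\mapsto[x]-[txt^{-1}]$ is a homomorphism from $F_N$ to the Prym lattice. It is $Aut(F_N)$-equivariant and sends $a_i$ to $e_i$. This proves the first statement. Conjugation by $g$ acts on $H_1(K;\mathbb Z)$ trivially if $g\in K$, and by the deck involution otherwise. $\Box$

Let $\Gamma(p)\subset SL_N(\mathbb Z)$ be the principal congruence subgroup of odd prime level $p$. Put $A(p)=\rho^{-1}(\Gamma(p))$, and let $O(p)$ be its image in $Out(F_n)$. Since $-1\notin\Gamma(p)$, the inner automorphisms in $A(p)$ act trivially. Thus $\rho$ descends to $O(p)\to\Gamma(p)$.

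In all cases $\rho$ descends to $O\to PGL_N(\mathbb Z)$. If $n$ is odd, then $N$ is even, and $\epsilon=\det\rho$ is a character of $O$. Define
$$W_n=\operatorname{Ind}_O^{Out(F_n)}\mathbb Q_\epsilon .$$
By Shapiro's lemma,
$$H^*(Out(F_n);W_n)=H^*(O;\mathbb Q_\epsilon),\qquad H^*(Aut(F_n);W_n)=H^*(A;\mathbb Q_\epsilon).$$
These are direct summands of the rational cohomology of the kernels of $\epsilon$, which have index $2(2^n-1)$.

**Remark:** In the language of [CV1], the coefficients $W_n$ amount to equipping each Lie graph with a connected double cover, and twisting its orientation by an orientation of the Prym lattice. Degree $n-2$ corresponds to Lie graphs with $n$ vertices. We will work directly with the groups.

## 3. Cocycles

Let $\Omega$ be the convex cone of positive definite symmetric bilinear forms on $\mathbb R^N$. The group $GL_N(\mathbb Z)$ acts by $(gQ)(x,y)=Q(g^{-1}x,g^{-1}y)$. A form $Q$ defines norms $|\cdot|_Q$ on vectors and on covectors.

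**Definition 2.** Let $v$ be an integral vector and $w$ an integral covector with $w(v)=m>0$. The associated *wall* is
$$Z_{v,w}=\{Q\in\Omega : Q(v,x)=0\text{ for all }x\in\ker w\}.$$

The wall is the zero set of the surjective linear map $Q\mapsto Q(v,\cdot)|_{\ker w}$. So it is a closed submanifold of codimension $N-1$. Orient $\ker w$ so that $v$, followed by a positive basis of $\ker w$, is a positive basis of $\mathbb R^N$. This co-orients the wall. An element $g$ carries $Z_{v,w}$ to $Z_{gv,gw}$, and multiplies the co-orientation by $\det g$.

A form $Q$ lies on $Z_{v,w}$ exactly when $Q(v,\cdot)=cw$ for some $c>0$. In that case
$$|v|_Q\,|w|_Q=m.\tag{1}$$
As $Q$ ranges over a compact set, (1) bounds both $v$ and $w$. Thus the walls with a fixed $m$ form a locally finite family.

Suppose a torsion-free subgroup $\Gamma\subset SL_N(\mathbb Z)$ preserves a set of pairs $(v,w)$ with a fixed $m$. Intersection with the corresponding walls then defines a class in $H^{N-1}(\Gamma\backslash\Omega;\mathbb Q)=H^{N-1}(\Gamma;\mathbb Q)$. We use two such families.

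- Let $u$ be a primitive vector, and choose an integral covector $w_u$ with $w_u(u)=1$. The pairs with $w(v)=1$ and $(v,w)\equiv(u,w_u)\pmod p$ give a class
$$\theta_u\in H^{N-1}(\Gamma(p);\mathbb Q).$$
- Let $N$ be even. The set of all pairs with $w(v)=m$ gives a class on $\Gamma(3)$ which transforms under $GL_N(\mathbb Z)$ by the determinant. By transfer it is a class
$$\Theta_m\in H^{N-1}(PGL_N(\mathbb Z);\mathbb Q_{\det}).$$

### 3.1. Walls near a cusp

Let $r$ be $1$ or $2$, and assume $k=N-r\ge2$. Write $\mathbb R^N=E\oplus E'$, where $E$ is spanned by the first $r$ basis vectors and $E'$ by the others. Decompose vectors and covectors as $v=v_0+v'$ and $w=w_0+w'$.

Choose a positive definite form $Q'$ on $E'$ such that $Q'(v',\cdot)$ is never proportional to an integral covector when $v'\ne0$ is integral. Since $k\ge2$, this excludes only countably many proper linear subspaces of forms. Let $\mu>0$ be the least $Q'$-length of a nonzero integral vector.

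Given a positive definite form $Q_0$ on $E$ and $\phi\in\operatorname{Hom}(E',E)$, define $Q_{0,\phi}\in\Omega$ by
$$Q_{0,\phi}(x,y)=Q_0(x_0+\phi x',\,y_0+\phi y')+Q'(x',y').$$
Call $Q_0$ *small* if $|w_0|_{Q_0}>m/\mu$ for every nonzero integral covector $w_0$ on $E$. Every form has a small positive multiple.

**Proposition 2.** *Suppose that $Q_0$ is small and $w(v)=m$. Then $Q_{0,\phi}$ lies on $Z_{v,w}$ if and only if*
$$v\in E,\qquad Q_0(v,\cdot)\text{ is proportional to }w_0,\qquad w_0\circ\phi=w'.\tag{2}$$

*[Proof]*

The equation $Q_{0,\phi}(v,\cdot)=cw$ is equivalent to the two equations
$$Q_0(v_0+\phi v',\cdot)=cw_0,\qquad Q'(v',\cdot)=c\,(w'-w_0\circ\phi).\tag{3}$$
Suppose they hold. If $w_0=0$, then $v'\neq0$, because $w(v)\ne0$. The second equation then contradicts the choice of $Q'$. Hence $w_0\ne0$.

If also $v'\ne0$, then
$$|v|_{Q_{0,\phi}}\,|w|_{Q_{0,\phi}}\ \ge\ |v'|_{Q'}\,|w_0|_{Q_0}\ >\ m,$$
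contradicting (1). So $v'=0$, and (3) reduces to (2). Conversely (2) implies (3), and the constant $c$ is positive because $w_0(v)=m$. $\Box$

We also need the co-orientation. For $v\in E$, the space $\ker w$ is the direct sum of $\ker w_0\subset E$ and the space of vectors $x'-w'(x')v/m$ with $x'\in E'$. On the first summand, the defining map of the wall is $Q_0(v,\cdot)$. If this vanishes, the defining map on the second summand is a positive multiple of $w_0\circ\phi-w'$.

So the equations (2) cut out the intersection transversally. When $r=2$, its co-orientation is that of the wall $Z_{v,w_0}$ for $E$, followed by the one defined by $\phi\mapsto w_0\circ\phi-w'$.

## 4. Cycles

For $q\ge1$ and $2\le i\le N$, let $\lambda_i\in Aut(F_N)$ send $a_i$ to $a_1^qa_i$ and fix the other generators. These automorphisms commute, and generate a group
$$T(q)\cong\mathbb Z^{N-1}=\mathbb Z^{n-2}.$$
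By Proposition 1, $\rho(\lambda_i)$ sends $e_i$ to $e_i+qe_1$ and fixes the other basis vectors.

Take $r=1$ in Section 3.1 and fix a small $Q_0$. The forms $Q_{0,\phi}$, with $\phi\in\mathbb R^{N-1}$, make up a submanifold of $\Omega$. The group $T(q)$ acts on it by translating $\phi$ through $q\mathbb Z^{N-1}$. We can therefore evaluate a wall class on the fundamental class $[T(q)]$ by counting intersection points with $\phi\in\mathbb R^{N-1}/q\mathbb Z^{N-1}$.

**Proposition 3.** *The wall $Z_{v,w}$ meets this submanifold only if $v=de_1$ for some integer $d$. In that case it meets it once, transversally, at $\phi=w'/w(e_1)$. Up to an overall choice of orientation, the sign of the intersection is $(\operatorname{sign}d)^N$.*

*[Proof]*

Only the sign remains to be checked. Project $\ker w$ isomorphically onto $E'$. Its orientation differs from the standard one by $\operatorname{sign}d$. In these coordinates the defining map of the wall is a positive multiple of $d\,(\phi-w'/w(e_1))$, which contributes $(\operatorname{sign}d)^{N-1}$. $\Box$

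*[Proof of Theorem 1]*

Choose a primitive lift $u\in\mathbb Z^N$ of each nonzero vector of $\mathbb F_p^N$, taken up to sign. There are $(p^N-1)/2$ of them. For each, choose $g_u\in Aut(F_N)$ with $\rho(g_u)e_1=u$, and put
$$T_u=g_u\,T(p)\,g_u^{-1}\subset A(p).$$

By Proposition 3, translated by $g_u$, a wall with $w(v)=1$ contributes to the value on $[T_u]$ only if $v=\pm u$. Thus $\rho^*\theta_{u'}$ vanishes on $[T_u]$ for $u'\ne u$.

For $u'=u$, the contributing pairs are $(u,w)$ with $w(u)=1$ and $w\equiv w_u\pmod p$. These form a single free orbit of $T_u$. Hence
$$\langle\rho^*\theta_u,[T_u]\rangle=\pm1 .$$
So the classes $\rho^*\theta_u$ are linearly independent on $A(p)$. They are pulled back from $O(p)$, so they are independent there as well. $\Box$

*[Proof of Corollary 1]*

Let $G$ be $Aut(F_n)$ or $Out(F_n)$, and let $G(p)$ be the subgroup given by Theorem 1. Write $\mathbb C[G/G(p)]=\mathbb C\oplus V_p$. Here $V_p$ is unitary and has no invariant vectors. By Shapiro's lemma,
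$$H^{n-2}(G(p);\mathbb C)=H^{n-2}(G;\mathbb C)\oplus H^{n-2}(G;V_p).$$
The first summand is finite dimensional and does not depend on $p$. So the second is nonzero for large $p$. $\Box$

**Proposition 4.** *The class $[T_u]$ maps to zero in the rational homology of every finite index subgroup $\Lambda\subset GL_n(\mathbb Z)$ containing its image under the action on $H_1(F_n;\mathbb Z)$.*

*[Proof]*

After conjugating, assume $T_u=T(p)$. Its image lies in the group $R\cong\mathbb Z^{n-1}$ of elements of $\Lambda$ which fix $[a_1]$ and act trivially modulo $[a_1]$.

A finite index subgroup of $SL_{n-1}(\mathbb Z)$ lies in $\Lambda$ and normalizes $R$. It acts on $H_{n-2}(R;\mathbb Q)=\bigwedge^{n-2}\mathbb Q^{n-1}$ through a nontrivial irreducible representation. The map to $H_{n-2}(\Lambda;\mathbb Q)$ factors through the coinvariants, which are zero. $\Box$

## 5. Modular forms

In this section $N\ge4$ is even and $k=N-2$. We will show that the classes $\rho^*\Theta_m$ span a space of dimension at least $\dim M_N$, even after restriction to $Aut(F_N)$.

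**Proposition 5.** *Up to a sign independent of $m$,*
$$\langle\rho^*\Theta_m,[T(1)]\rangle=2\sum_{d\mid m,\ d>0}d^{\,N-1}.$$

*[Proof]*

Apply Proposition 3. For each positive or negative divisor $d$ of $m$, we have $w(e_1)=m/d$, and $w'$ is arbitrary. This gives $|m/d|^{N-1}$ points of $\mathbb R^{N-1}/\mathbb Z^{N-1}$. All signs agree, since $N$ is even. $\Box$

To detect cusp forms we use a nonabelian subgroup. Let $SAut(F_2)$ be the preimage of $SL_2(\mathbb Z)$ in $Aut(F_2)$. Let $G\subset Aut(F_N)$ consist of the automorphisms which restrict to an element of $SAut(F_2)$ on $\langle a_1,a_2\rangle$, and send $a_i$ to $x_ia_i$ with $x_i\in F_2$ for $i\ge3$. Then $\rho$ induces a map of extensions
$$G=F_2^{\,k}\rtimes SAut(F_2)\ \longrightarrow\ P=(\mathbb Z^2)^k\rtimes SL_2(\mathbb Z),$$
which is abelianization on the normal subgroups.

Put $V=(\mathbb Q^2)^*$. When $N=2$, a wall is a geodesic in the hyperbolic plane of forms modulo scaling. So we can define
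$$\eta_m=\sum_{w_0(v)=m}[Z_{v,w_0}]\otimes w_0^{\otimes k}\ \in\ H^1(SL_2(\mathbb Z);V^{\otimes k}),$$
where the sum is over integral vectors and covectors in the plane.

**Proposition 6.** *If a finite sum $\sum c_m\rho^*\Theta_m$ restricts to zero on $G$, then $\sum c_m\eta_m=0$.*

*[Proof]*

Take $r=2$ in Section 3.1. Choose a smooth $SL_2(\mathbb Z)$-equivariant scaling of each point of the hyperbolic plane to a form $Q_0$ which is small for all the $m$ involved. The resulting forms $Q_{0,\phi}$ make up a contractible $P$-invariant submanifold of $\Omega$. Its quotient by $(\mathbb Z^2)^k$ is a bundle over the hyperbolic plane with fiber $(\mathbb R^2/\mathbb Z^2)^k$.

By Proposition 2, the walls meet this bundle only over the geodesics $Z_{v,w_0}$. Fix $(v,w_0)$ and let $w'$ vary. In each fiber over the geodesic, the walls cut out the preimage of $0$ under
$$(\mathbb R^2/\mathbb Z^2)^k\to(\mathbb R/\mathbb Z)^k,\qquad\phi\mapsto w_0\circ\phi .$$
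The Poincaré dual of this preimage is $w_0^{\otimes k}\in V^{\otimes k}\subset H^k((\mathbb Z^2)^k;\mathbb Q)$.

A generic fiber misses the walls. So $\Theta_m|_P$ lies in the first step of the Hochschild–Serre filtration. Its leading term lies in $E_\infty^{1,k}$, which is a subspace of $E_2^{1,k}$. This leading term assigns to a path in the base the signed sum of the dual classes of the walls it crosses. By the description of co-orientations in Section 3.1, it is $\eta_m$, up to a sign independent of $m$.

Now use naturality of the spectral sequence. We have $H^k(F_2^{\,k};\mathbb Q)=V^{\otimes k}$. So the leading term of $\rho^*\Theta_m|_G$ is, up to the same sign, the inflation of $\eta_m$ to $H^1(SAut(F_2);V^{\otimes k})$. For $G$ too, $E_\infty^{1,k}$ is a subspace of $E_2^{1,k}$. Finally, inflation is injective in degree one. $\Box$

We recall two standard facts about modular symbols [Me].

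- Integration pairs modular symbols with coefficients in $\operatorname{Sym}^k$ against cusp forms of weight $k+2$. The pairing is compatible with the Hecke operators, where $T_m$ is the sum over $SL_2(\mathbb Z)$-cosets of integral matrices of determinant $m$.
- Let $\sigma$ be the geodesic from $0$ to $\infty$, with coefficient the $k$th power of a basis vector. For an eigenform $f$, the pairing $\langle f,\sigma\rangle$ is a nonzero multiple of $L(f,k+1)$, after using the functional equation if necessary.

The pairing depends only on the Poincaré dual class in $H^1(SL_2(\mathbb Z);\operatorname{Sym}^k)$, because cusp forms define compactly supported cohomology classes.

*[Proof of Theorem 2]*

Pairs $(v,w_0)$ with $w_0(v)=m$ correspond bijectively to integral matrices $M$ of determinant $m$, by
$$v=Me_1,\qquad w_0=\det(\,\cdot\,,Me_2).$$
The geodesic $Z_{v,w_0}$ consists of the forms for which $Me_1$ and $Me_2$ are orthogonal. It is the image under $M$ of the geodesic from $0$ to $\infty$. Under the $SL_2$-isomorphism $V\cong\mathbb Q^2$, the coefficient $w_0^{\otimes k}$ becomes $(Me_2)^k$. Thus $\eta_m$ is Poincaré dual to $T_m\sigma$, up to a nonzero constant independent of $m$.

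For a normalized cuspidal eigenform $f=\sum a_m(f)q^m$ of weight $N$, we obtain
$$\langle f,\eta_m\rangle=\gamma_f\,a_m(f),$$
where $\gamma_f$ is a nonzero multiple of $L(f,N-1)$. If such an $f$ exists, then $N\ge12$, so $N-1>N/2+1$. The Euler product of $L(f,s)$ therefore converges absolutely at $s=N-1$, and $\gamma_f\ne0$.

Suppose that $\sum c_m\rho^*\Theta_m$ vanishes on $Aut(F_N)$. By Proposition 6, $\sum c_ma_m(f)=0$ for every cuspidal eigenform $f$. By Proposition 5, the same holds for the Eisenstein series of weight $N$. So $\sum c_ma_m$ vanishes as a functional on $M_N$.

The functionals $a_m$ with $m\ge1$ span the dual of $M_N$, because a constant modular form of positive weight is zero. Hence the classes $\rho^*\Theta_m$ span a space of dimension at least $\dim M_N$ on $Aut(F_N)$.

These classes are defined in $H^{N-1}(O;\mathbb Q_\epsilon)$, and they reach $Aut(F_N)$ through $H^{N-1}(A;\mathbb Q_\epsilon)$. So both groups have dimension at least $\dim M_N$. Since $N-1=n-2$, the identifications of Section 2 finish the proof. $\Box$

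## 6. Stabilization

Conant and Vogtmann [CV2] showed that the Morita classes vanish after one stabilization. With determinant coefficients every class does, since inverting the new generator centralizes $Aut(F_{n-1})$ and acts on the coefficients by $-1$.

The situation changes when the new loop is covered nontrivially. The inclusion $Aut(F_{n-1})\subset A$ pulls $\epsilon$ back to the determinant, and so it induces a stabilization map
$$H_*(Aut(F_{n-1});\mathbb Q_{\det})\to H_*(Aut(F_n);W_n).$$
The proof of Theorem 2 gives a lower bound for the rank of the dual map.

**Corollary 2.** *For odd $n\ge5$, this map has rank at least $\dim M_{n-1}$ in degree $n-2$.*

It would be interesting to know whether $Aut(F_n)$ has property $(T_{n-3})$ for every $n\ge4$. By Corollary 1, that would be the best possible range.
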